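\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\sgn}{sgn}

\title[A local Hardy uncertainty principle]{\textbf{A local Hardy uncertainty principle for discrete Schr\"odinger evolutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hardy's uncertainty principle for the Schr\"odinger equation on $\Z^d$, with a bounded time-dependent potential, only requires decay on an arbitrarily sparse sequence of the finite sets $\{N\le j_1\le MN,\ |j_2|+\dots+|j_d|\le\kappa j_1\}$. Gaussian decay on these sets at two times forces a bounded solution to vanish if and only if $M\ge3$ and, when $d\ge2$, $\kappa>1$. For large $M$ we reach the sharp rate, given by modified Bessel functions. We also determine, up to a power of $R$, the best constant with which a solution is controlled by its tails outside $[-R,R]^d$ at two times: it is $(4R/e)^{2R}$.
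\end{abstract}
\maketitle

\section{Introduction}
This paper studies where a solution to the discrete Schr\"odinger equation
\begin{equation}\label{eq}
\partial_tu_j=i(\Delta_du_j+V_ju_j),\qquad \Delta_du_j=\sum_{k=1}^d(u_{j+e_k}-2u_j+u_{j-e_k}),
\end{equation}
has to be small at $t=0$ and $t=1$ in order to be zero. Throughout, $V\in L^\infty([0,1]\times\Z^d)$ is complex-valued. A solution is a bounded function on $[0,1]\times\Z^d$, absolutely continuous in $t$, that satisfies \eqref{eq} for almost every $t$. This includes the solutions in $C([0,1],\ell^2(\Z^d))$.

The question comes from the dynamical form of Hardy's uncertainty principle. For the free equation $\partial_tu=i\Delta u$ on $\mathbb R^d$ it reads
\[
\|e^{\alpha|x|^2}u(0)\|_{L^2}+\|e^{\beta|x|^2}u(1)\|_{L^2}<+\infty,\ \ \alpha\beta>\tfrac1{16}\ \Rightarrow\ u\equiv0 .
\]
Escauriaza, Kenig, Ponce and Vega \cite{ekpv1,ekpv2} extended it to classes of potentials by means of log-convexity and Carleman inequalities; see the survey \cite{fbm}.

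On the lattice, the modified Bessel functions $I_n$ take the place of the Gaussian. They satisfy
\begin{equation}\label{bessel}
\frac{(\alpha/2)^n}{n!}\le I_n(\alpha)\le e^{\alpha^2/4}\frac{(\alpha/2)^n}{n!},\qquad n\ge0,\ \alpha>0.
\end{equation}
For $d=1$ and $V=0$, a solution bounded by $I_j(\alpha)$ at $t=0$ and by $I_j(\beta)$ at $t=1$ vanishes if $\alpha+\beta<2$; see Fern\'andez-Bertolin \cite{fb1} and Jaming, Lyubarskii, Malinnikova and Perfekt \cite{jlmp}. Sharp results for time-independent potentials are given in \cite{jlmp,art,lm}. For bounded time-dependent potentials, Fern\'andez-Bertolin \cite[Theorem 4.1]{fb2} proved that
\begin{equation}\label{old}
\sum_{j\in\Z^d}e^{2\lambda|j|^2}\big(|u_j(0)|^2+|u_j(1)|^2\big)<+\infty,\ \ \lambda>\tfrac12\ \Rightarrow\ u\equiv0 .
\end{equation}
The decay $e^{-\mu|j|\log|j|}$ with $\mu>(3+\sqrt3)/2$ suffices for $d=1$ and real $V$, by \cite{jlmp}. Fern\'andez-Bertolin and Vega \cite{fbv} obtained this rate in every dimension for $\mu>\mu_0(d)$, with $\mu_0(1)=1$.

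All these results assume decay at every point of a half-space, at least. We show that far less is needed. Write $j=(j_1,j')$ and $|j'|_1=|j_2|+\dots+|j_d|$, with $|j'|_1=0$ if $d=1$. For $N\in\mathbb N$ consider the finite set
\[
\Gamma_N(M,\kappa)=\{j\in\Z^d:\ N\le j_1\le MN,\ |j'|_1\le\kappa j_1\}.
\]
We prove in Theorem \ref{tgauss} that, for any $\lambda>0$, the implication
\begin{equation}\label{new}
\liminf_{N\to\infty}\sum_{j\in\Gamma_N(M,\kappa)}e^{2\lambda|j|^2}\big(|u_j(0)|^2+|u_j(1)|^2\big)<+\infty\ \Rightarrow\ u\equiv0
\end{equation}
holds for all bounded potentials \emph{if and only if} $M\ge3$ and, when $d\ge2$, $\kappa>1$.

Longer sets allow the sharp rate. Theorem \ref{thardy} states that, for $\alpha+\beta<2$, $\kappa>1$ and a suitable $M=M(\alpha,\beta)$,
\[
|u_j(0)|\le CI_{j_1}(\alpha),\ \ |u_j(1)|\le CI_{j_1}(\beta)\ \text{ on infinitely many }\Gamma_N(M,\kappa)\ \Rightarrow\ u\equiv0 .
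\]
The statement with products of Bessel functions suggested at the end of \cite{fb2} and the one-sided statement expected in \cite{jlmp} are special cases, in which the decay holds on all of a half-space.

The method is quantitative. In Theorem \ref{tobs} we obtain
\[
\|u(0)\|_{\ell^2}\le CR^C\Big(\frac{4R}e\Big)^{2R}\big(\|u(0)\|_{\ell^2(|j_1|>R)}+\|u(1)\|_{\ell^2(|j_1|>R)}\big),
\]
which is optimal apart from the factor $CR^C$. This is a lattice counterpart of the two-time observability inequality of Wang, Wang and Zhang \cite{wwz} on $\mathbb R^d$. Observability on $\Z^d$ during a whole interval of time is studied in \cite{wz}, and two-time uniqueness from discrete sets for the continuous equation in \cite{jpr}.

As in \cite{ekpv1,fb2,fbv}, we rely on a Carleman inequality proved by a commutator computation. As in \cite{lm}, we regard $u$ as a sequence indexed by $j_1$ with values in a Hilbert space. The new ingredient is the choice of weights. The main one is a power of $t(1-t)$, modelled on the classical differentiation formulas for Gegenbauer polynomials. At $t=0,1$ it vanishes at the sites where nothing is assumed, which is what makes the result local. A second weight, in the spirit of \cite{ekpv2}, gives the sharp rate.

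Section 2 contains the Carleman inequality and the reduction to one variable. In Section 3 we show that smallness at two times propagates from an interval to the doubled interval, and deduce the quantitative result. The uniqueness theorems are proved in Section 4, and Section 5 gives the examples that show their sharpness.

\section{A Carleman inequality for discrete Schr\"odinger evolutions}

Let $\cH$ be a separable Hilbert space and $B$ a bounded operator on it. Let $W_n(t)$ be strongly measurable operators with $\|W_n(t)\|\le L$. We consider bounded sequences of Lipschitz functions $f_n(t)\in\cH$ that solve
\begin{equation}\label{abs}
\partial_tf_n=i(f_{n-1}+f_{n+1})+Bf_n+W_nf_n,\qquad n\in\Z .
\end{equation}
This class of equations is invariant under translations and reflections in $n$. We call an integer $\Lambda$ \emph{admissible} if
\[
\Lambda\ge5+L^2+2\|B\|+\|[B^*,B]\| .
\]
If $\zeta$ is a bounded positive sequence with $\zeta_n\le s\zeta_{n\pm1}$, then Gronwall's lemma gives
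\begin{equation}\label{gron}
\sup_n\zeta_n\|f_n(t)\|\le e^{(2s+\Lambda)|t-t'|}\sup_n\zeta_n\|f_n(t')\| .
\end{equation}
The same holds if \eqref{abs} is only imposed on an interval of indices, with $f_n=0$ outside it. It also holds for \eqref{eq} and weights on $\Z^d$, in $\ell^\infty$ or $\ell^2$, with $2ds+2d+\|V\|_\infty$ in place of $2s+\Lambda$. In particular, a solution that is zero at one time is zero at all times.

Our Carleman inequality allows arbitrary weights. Primes on functions denote time derivatives.

\begin{lem}\label{carl}
For $n_1\le n\le n_2+1$, let $q_n=e^{\psi_n}$ be positive $C^2$ functions on $[t_1,t_2]$. Put $r_n=q_n/q_{n-1}$, $X_n=\psi_{n+1}'+B+B^*$ and
\[
G_n=\psi_{n+1}''+(\psi_n'-\psi_{n+1}')X_n+[B^*,B]+r_{n+1}-r_n .
\]
Let $g_n:[t_1,t_2]\to\cH$ be Lipschitz, with $g_n=0$ unless $n_1<n\le n_2$. Then, with sums over $n_1<n\le n_2$ and integrals over $[t_1,t_2]$,
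\begin{equation}\label{carleman}
\sum\int q_n\langle G_ng_n,g_n\rangle\le\sum\int q_n\|g_n'-Bg_n-ig_{n-1}\|^2+\int q_{n_2+1}\|g_{n_2}\|^2+Q(t_2)-Q(t_1),
\end{equation}
where $Q=\sum q_n\big(\langle X_ng_n,g_n\rangle+2\Re\langle g_n,ig_{n-1}\rangle\big)$.
\end{lem}

\begin{proof}
Set
\[
E_n=g_n'-Bg_n-ig_{n-1},\qquad F_n=g_n'-Bg_n+X_ng_n-ir_{n+1}g_{n+1}.
\]
It suffices to integrate the identity
\[
\sum_{n=n_1+1}^{n_2+1}q_n\|E_n\|^2-\sum_{n=n_1}^{n_2}q_n\|F_n\|^2=\sum q_n\langle G_ng_n,g_n\rangle-Q',
\]
which we check by expanding the left-hand side. The squares of the terms in $g_{n\pm1}$ contribute $\sum q_n(r_{n+1}-r_n)\|g_n\|^2$. After a shift of the index, the cross terms that contain $g_{n\pm1}$ contribute
\[
-2\Re\sum q_n\Big(\langle g_n'-Bg_n,ig_{n-1}\rangle+\langle g_n,i(g_{n-1}'+\psi_n'g_{n-1}+B^*g_{n-1})\rangle\Big)
=-\Big(2\Re\sum q_n\langle g_n,ig_{n-1}\rangle\Big)' .
\]
Finally, $X_nB+B^*X_n-X_n^2=[B^*,B]-\psi_{n+1}'X_n$, so the remaining terms are
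\[
\begin{aligned}
q_n\big(\|g_n'&-Bg_n\|^2-\|g_n'-Bg_n+X_ng_n\|^2\big)\\
&=-\big(q_n\langle X_ng_n,g_n\rangle\big)'+q_n\big\langle\big(\psi_{n+1}''+(\psi_n'-\psi_{n+1}')X_n+[B^*,B]\big)g_n,g_n\big\rangle .\qedhere
\end{aligned}
\]
\end{proof}

The operator $B$ enters $G_n$ through $B+B^*$ and $[B^*,B]$, and not through $\|B\|^2$. This is what gives the optimal aperture of the cone. For an integer $b\ge2$ define
\[
\sigma_b(j')=\prod_{k=2}^d\ \prod_{l=1}^{|j_k|}\min(l,b).
\]
Since $l!\ge b^le^{-b}$, we have $\sigma_b(j')\ge e^{-db}b^{|j'|_1}$. Also $\sigma_b\ge\sigma_2$. Hence, for $D\ge0$,
\begin{equation}\label{sigma}
\sigma_b(j')\le\min\Big(b^{|j'|_1},\prod_{k=2}^d|j_k|!\Big),\qquad\sum_{j'}\sigma_b^{-2}\le C_d^2,\qquad\Big(\sum_{|j'|_1>D}\sigma_b^{-2}\Big)^{1/2}\le C_de^{db}(b/2)^{-D}.
\end{equation}

\begin{lem}\label{cone}
Let $u$ solve \eqref{eq} with $|u_j(t)|\le1$, and put $f_n=\big(u_{(n,j')}/\sigma_b(j')\big)_{j'}$ in $\cH=\ell^2(\Z^{d-1})$, where $\cH=\mathbb C$ if $d=1$.
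\begin{enumerate}
\item[(a)] We have $\|f_n\|\le C_d$, and $f$ solves an equation \eqref{abs} with an admissible $\Lambda\le C(d,\|V\|_\infty)\,b$.
\item[(b)] Let $\alpha>0$, $M>1$, $\kappa>1$, $1/\kappa<\theta<1$ and $b=\lceil N^\theta\rceil$, with $N$ large in terms of $d,\alpha,M,\kappa,\theta$. If $|u_j(t)|\le C_0I_{j_1}(\alpha)$ on $\Gamma_N(M,\kappa)$ at some time $t$, then $\|f_n(t)\|\le C_d(1+C_0)I_n(\alpha)$ for $N\le n\le MN$.
\end{enumerate}
\end{lem}

\begin{proof}
In each variable $j_k$, $k\ge2$, conjugation by $\sigma_b$ turns $g\mapsto g(\cdot+1)+g(\cdot-1)$ into the sum of an operator of norm at most $2$ and
\[
S_kg(l)=\min(|l|+1,b)\,g(l+\sgn l)\quad(l\ne0),\qquad S_kg(0)=0 .
\]
Here $\|S_k\|\le b$, and $[S_k^*,S_k]$ is diagonal with entries of size at most $2b$. Operators in different variables commute. Thus $B=i\sum_kS_k$ satisfies $\|B\|\le db$ and $\|[B^*,B]\|\le2db$, and \eqref{abs} holds with $L=\|V\|_\infty+4d$. This proves (a).

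For (b), the sites with $|j'|_1\le\kappa n$ contribute at most $C_dC_0I_n(\alpha)$. By \eqref{sigma}, the others contribute at most $C_de^{db}2^{\kappa n}N^{-\theta\kappa n}$. Since $\theta\kappa>1$, for large $N$ this is at most $C_d(\alpha/2MN)^n\le C_dI_n(\alpha)$.
\end{proof}

\section{Propagation of smallness for perturbed discrete Schr\"odinger equations}

Let $0<T\le1$, let $\Lambda$ be admissible, and let $N\ge2\Lambda$ be an integer. We use the tent function
\[
\tau(n)=\max\big(0,\min(n,4N+1-n)\big)
\]
and the weight
\[
\omega_n=\prod_{\Lambda<k\le\tau(n)}\frac2T\sqrt{(k-\Lambda)(2N+1-k)},\qquad n\in\Z,
\]
where an empty product is $1$. Each factor lies between $\sqrt N$ and $2N/T$, and
\begin{equation}\label{top}
\max_n\omega_n=(2/T)^{2N-\Lambda}(2N-\Lambda)! .
\end{equation}
The next result says that smallness on $(N,3N]$ at two times spreads to almost all of $(0,4N]$.

\begin{prop}\label{jac}
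Let $f$ solve \eqref{abs} on $[0,T]$, with $\|f_n(t)\|\le1$ for all $n$ and $t$. Assume that, for some $\epsilon\ge0$ and $s\ge1$,
\begin{equation}\label{data}
\|f_n(0)\|+\|f_n(T)\|\le\epsilon s^{-\tau(n)},\qquad N<n\le3N .
\end{equation}
Then, with $C_T$ depending only on $T$,
\[
\sup_n\omega_n\|f_n(T/2)\|\le C_TN^2\Big(1+\epsilon e^{2s+\Lambda}\max_n\omega_ns^{-\tau(n)}\Big).
\]
\end{prop}

\begin{proof}
\textbf{First step: removing the data.} Let $w^0$ and $w^1$ solve \eqref{abs} for $N<n\le3N$ and vanish for the other $n$, with $w_n^0(0)=f_n(0)$ and $w^1_n(T)=f_n(T)$ for $N<n\le3N$. By \eqref{gron},
\[
Z:=\sup_{n,t}\omega_n\big(\|w_n^0(t)\|+\|w_n^1(t)\|\big)\le2\epsilon e^{2s+\Lambda}\max_n\omega_ns^{-\tau(n)} .
\]
Let $\cI=\{|t-T/2|\le T/N\}$, and let $\chi$ be the continuous function that is $1$ to the left of $\cI$, linear on $\cI$ and $0$ to the right. Put $w=\chi w^0+(1-\chi)w^1$ and $g=f-w$. Then $g$ solves \eqref{abs} with an additional term $h_n$ on the right, where
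\[
h_n=\chi'(w_n^1-w_n^0)\ \ (N<n\le3N),\qquad h_N=iw_{N+1},\qquad h_{3N+1}=iw_{3N},
\]
and $h_n=0$ otherwise.

Let $\rho(t)=4t(T-t)/T^2$. If $\tau(n)>N$, then $g_n$ vanishes at $t=0,T$ and $h_n$ vanishes near these times. Integrating the equation, we find by induction on $k\ge0$ that
\begin{equation}\label{order}
\|g_n(t)\|=O(\rho^k)\quad\text{as }t\to0,T,\qquad\text{if }\tau(n)\ge N+k .
\end{equation}

\textbf{Second step: the Carleman inequality.} We apply Lemma \ref{carl} on compact subintervals of $(0,T)$ to $(g_n)_{\Lambda<n\le2N}$, extended by zero, with
\[
q_n=\omega_n^2\rho^{N+2-n}\quad(\Lambda\le n\le2N),\qquad q_{2N+1}=q_{2N}/\rho .
\]
For $\Lambda<n\le2N$ we have
\[
r_n=\frac{4(n-\Lambda)(2N+1-n)}{T^2\rho}\ge1 .
\]
The term $r_{2N+1}$ in $G_{2N}$ cancels the second term on the right of \eqref{carleman}. We may therefore drop both and compute with $r_{2N+1}=0$, which is the value given by the formula above. Then $\psi_n'-\psi_{n+1}'=\rho'/\rho$ and
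\[
\psi_{n+1}''+\frac{\rho'}\rho\psi_{n+1}'=-\frac{8(N+1-n)}{T^2\rho},\qquad r_{n+1}-r_n=\frac{4(2N-2n+\Lambda)}{T^2\rho}.
\]
The dependence on $n$ cancels, and
\[
\rho G_n=\frac4{T^2}(\Lambda-2)+\rho'(B+B^*)+\rho[B^*,B].
\]
Since $\rho\le1$, $|\rho'|\le4/T$ and $\Lambda$ is admissible, it follows that $G_n\ge4(L^2+3)$.

By \eqref{order}, $q_n\|g_n\|^2=O(\rho^2)$ and $Q=O(\rho)$. We may thus integrate over $(0,T)$ with no boundary terms. The vector whose norm appears on the right of \eqref{carleman} is $W_ng_n+ig_{n+1}+h_n$, plus $if_\Lambda$ when $n=\Lambda+1$.

We argue in the same way with the reflected sequence $g_{4N+1-n}$ and add the two inequalities. Let
\[
S=\sum_{\Lambda<n\le4N-\Lambda}\int_0^Tq_{\tau(n)}\|g_n\|^2<+\infty .
\]
Using $q_n\le q_{\tau(n+1)}$ for $\Lambda<n\le2N$ and $q_{\Lambda+1}\le\omega_{\Lambda+1}^2$, we get
\[
4(L^2+3)S\le4(L^2+2)S+4\sum_{n=N}^{3N+1}\int_0^Tq_{\tau(n)}\|h_n\|^2+8\omega_{\Lambda+1}^2 .
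\]

\textbf{Third step: conclusion.} On $\cI$ we have $\rho\ge1-4/N^2$, so $q_n$ is comparable to $\omega_n^2$ there, with absolute constants. Moreover $q_N\le\omega_{N+1}^2$ on $(0,T)$, $|\chi'|\le N/T$ and $\omega_{\Lambda+1}^2\le8N/T^2$. Therefore $S\le C_TN^2(1+Z^2)$. As $|\cI|=2T/N$, there is $t'\in\cI$ such that
\[
\omega_n\|f_n(t')\|\le\omega_n\|g_n(t')\|+Z\le C_TN^{3/2}(1+Z),\qquad\Lambda<n\le4N-\Lambda .
\]
The same bound holds for the other $n$, where $\omega_n=1$. By \eqref{gron} with $\zeta=\omega$, passing from $t'$ to $T/2$ costs at most a factor $e^5$.
\end{proof}

In Section 4 we will use the case $s=N$, in the following form.

\begin{cor}\label{crude}
There is $A=A(T)\ge1$ with the following property. Assume the hypotheses of Proposition \ref{jac} with $s=N$, and assume that $\Lambda\log N\le N$. Then:
\begin{enumerate}
\item[(a)] $\|f_n(t)\|\le(1+\epsilon)A^NN^{-\tau(n)}$ for all $n\in\Z$ and $t\in[0,T]$;
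\item[(b)] if $\epsilon\le A^{-N}$, then $\|f_n(T/2)\|\le A/N$ for $\Lambda+6\le n\le2N$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\omega_nN^{-\tau(n)}\le(2/T)^{2N}$. With $m=\max(0,\tau(n)-\Lambda)$ we also have
\[
\omega_n\ge m!\ge e^{-N}N^m\ge e^{-2N}N^{\tau(n)} .
\]
Proposition \ref{jac} then gives (a) at $t=T/2$, and \eqref{gron} with $\zeta_n=N^{\tau(n)}$ gives it for all $t$. Part (b) follows from the proposition because $\omega_n\ge N^3$ in that range.
\end{proof}

Bessel decay implies \eqref{data} with $s=N$, because
\begin{equation}\label{tent}
\frac{a^n}{n!}\le(ae)^NN^{-n}\le(ae)^NN^{-\tau(n)},\qquad 0<a\le1,\ n\ge N .
\end{equation}
The case $s=1$ gives our quantitative result.

\begin{teo}\label{tobs}
There is $C=C(d,\|V\|_\infty)$ such that, for every solution $u\in C([0,1],\ell^2(\Z^d))$ to \eqref{eq} and every integer $R\ge1$,
\begin{equation}\label{obs}
\|u(0)\|_{\ell^2}\le CR^C\Big(\frac{4R}e\Big)^{2R}\big(\|u(0)\|_{\ell^2(|j_1|>R)}+\|u(1)\|_{\ell^2(|j_1|>R)}\big).
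\end{equation}
\end{teo}

\begin{proof}
The tails decrease with $R$, so we may assume that $R$ is large. Normalize $\sup_t\|u(t)\|_{\ell^2}=1$, so that $\|u(1/2)\|_{\ell^2}\ge e^{-\|V\|_\infty}$, and let $\epsilon$ be the sum of the two tails.

The sections $u_{(n,\cdot)}\in\ell^2(\Z^{d-1})$ solve \eqref{abs} with $B=0$ and $L=\|V\|_\infty+4d$. Let $\Lambda$ be the least admissible integer, and put $k=\Lambda+8$, $N=R+k$ and $K=2N-\Lambda$. We apply Proposition \ref{jac} to $f_n=u_{(n-k,\cdot)}$ with $s=T=1$. For $k\le n\le2N$ we have $\omega_n\ge N^4$, and hence, by \eqref{top},
\[
\|f_n(1/2)\|\le CN^{-2}(1+\epsilon2^KK!) .
\]
Summing in $n$, and doing the same after reflecting $j_1$, we obtain
\[
\|u(1/2)\|_{\ell^2(|j_1|\le2R)}\le CN^{-1}(1+\epsilon2^KK!) .
\]
The $\ell^2$ version of \eqref{gron} with the weight $\min(1,2^{|j_1|-2R})$ gives $\|u(1/2)\|_{\ell^2(|j_1|>2R)}\le C(\epsilon+2^{-R})$. For large $R$ we conclude that $1\le C\epsilon2^KK!$. Since $K=2R+\Lambda+16$, Stirling's formula yields \eqref{obs}.
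\end{proof}

\section{Hardy's uncertainty principle: Local version}

In this section, constants denoted by $C$ and $c$ do not depend on $N$. We begin with the sharp rate.

\begin{teo}\label{thardy}
Let $\alpha,\beta>0$ with $\alpha+\beta<2$. There is $M$, depending only on $\alpha$ and $\beta$, with the following property. Let $\kappa>1$ and $C_0>0$, and let $u$ be a solution to \eqref{eq} such that, for infinitely many $N$,
\[
|u_j(0)|\le C_0I_{j_1}(\alpha),\qquad|u_j(1)|\le C_0I_{j_1}(\beta),\qquad j\in\Gamma_N(M,\kappa).
\]
Then $u\equiv0$.
\end{teo}

\begin{proof}
We first fix the parameters. Put $a_0=\alpha/2$ and $a_1=\beta/2$, choose $t_1<t_2$ in $(a_0,1-a_1)$, and let $T=t_2-t_1$. Take $\mu<1$ close to $1$, and then $\delta\in(0,1/2)$ small, so that for $t_*\in\{t_1,t_2\}$
\begin{equation}\label{param}
\mu t_*^2\ge e^\delta a_0^2,\qquad\mu(1-t_*)^2\ge e^\delta a_1^2,\qquad\gamma:=2-\frac{2\mu}{1-\delta}-5\delta>0 .
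\end{equation}
With $A(\cdot)$ from Corollary \ref{crude}, let
\[
A_1=eA(1),\qquad a=\big(e^2A(T)\big)^{-2},\qquad\eta=a^2/16 .
\]
Choose an integer $P\ge5$ with $\eta P^\delta\ge eA_1^2$, and set $M=4P^2$.

Let $N$ be a large member of the given sequence, and let $f$ be as in Lemma \ref{cone}(b), so that $\Lambda=O(N^\theta)$ with $\theta<1$. By \eqref{bessel}, after dividing $u$ by a constant independent of $N$, we have $\|f_n(t)\|\le1$ for all $n,t$, and
\begin{equation}\label{ends}
\|f_n(0)\|\le a_0^n/n!,\qquad\|f_n(1)\|\le a_1^n/n!,\qquad N\le n\le MN .
\end{equation}

\textbf{First step: a rough bound at all times.} Let $N\le n\le MN/3$. By \eqref{tent}, Corollary \ref{crude}(a) applies on $[0,1]$ with $n$ in place of $N$ and $\epsilon=2e^n$. It gives
\begin{equation}\label{rough}
\|f_n(t)\|\le3A_1^nn^{-n}\le3A_1^n/n!,\qquad0\le t\le1 .
\end{equation}

\textbf{Second step: a much better bound at $t_1$ and $t_2$.} Let $t_*\in\{t_1,t_2\}$, $\nu=PN$ and
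\[
\rho_n(t)=\mu(t-t_*)^2+\eta\max\Big(\frac n\nu,\frac\nu n\Big)^\delta,\qquad q_n=\prod_{m=1}^n\frac{m^2}{\rho_m}.
\]
For $m\le n$ we have $(m/n)^\delta\le\rho_n/\rho_m\le(n/m)^\delta$. Since $n^n\le e^nn!$, it follows that
\begin{equation}\label{size}
e^{-\delta n}\,(n!)^2\rho_n^{-n}\le q_n\le e^{\delta n}\,(n!)^2\rho_n^{-n}.
\end{equation}
The derivative $\rho'=2\mu(t-t_*)$ does not depend on the index, and $(\rho')^2\le4\rho_m$. Let $G_n^0$ be $G_n$ without the terms that contain $B$, and write $x_m=\rho_{n+1}/\rho_m$. Then
\[
\rho_{n+1}G_n^0=\sum_{m=1}^{n+1}\Big(-2\mu x_m+\frac{(\rho')^2}{\rho_m}(x_m-1)\Big)+(n+1)^2-n^2x_n .
\]
Comparison with integrals gives $\sum x_m\le(n+1)/(1-\delta)$ and $\sum(1-x_m)_+\le\delta(n+1)$. Also $x_n\le1+\delta/n$. Hence
\[
\rho_{n+1}G_n^0\ge\gamma(n+1)-1 .
\]

Take $n_1=N$ and $n_2=P^2N$. For $n_1\le n\le n_2+1$ and large $N$ we have $\eta\le\rho_n\le C$, $1\le r_n\le CN^2$ and $|\psi_n'|\le CN$. The terms of $G_n$ that contain $B$ are $O(N^\theta)$, so $G_n\ge cN$ for $n_1<n\le n_2$.

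We apply Lemma \ref{carl} on $[0,1]$ to $(f_n)_{n_1<n\le n_2}$, extended by zero. By \eqref{param}, \eqref{ends} and \eqref{size}, $q_n\|f_n\|^2\le1$ at $t=0$ and $t=1$, so $|Q(0)|+|Q(1)|\le CN^2$. For $n\in\{n_1,n_2,n_2+1\}$ we have $\rho_n\ge eA_1^2$, so \eqref{rough} and \eqref{size} give $q_n\|f_n\|^2\le9$ at all times. The terms created by the truncation in $n$ are therefore $O(N^2)$. The remaining terms $W_nf_n+if_{n+1}$ are absorbed by the left-hand side, and we get
\[
\sum_{n_1<n\le n_2}\int_0^1q_n\|f_n\|^2\le CN^2 .
\]

Let $\cI_*=\{t\in[0,1]:|t-t_*|\le\sqrt\eta\}$. For $t\in\cI_*$ and $\nu-1\le n\le4\nu+1$ we have $\rho_n\le4\eta$, and hence $q_n\ge(n!)^2(11\eta)^{-n}$. Using the equation to estimate $f_n'$, we find for $\nu\le n\le4\nu$ that
\[
\|f_n(t_*)\|^2\le C\int_{\cI_*}\big(\|f_n\|^2+\|f_n'\|^2\big)\le CN^6\frac{(11\eta)^n}{(n!)^2}.
\]
Since $11\eta<a^2$, for large $N$ this gives
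\begin{equation}\label{better}
\|f_n(t_1)\|+\|f_n(t_2)\|\le a^n/n!,\qquad\nu\le n\le4\nu .
\end{equation}

\textbf{Third step: back to a fixed site.} Fix $j\in\Z^d$. Put $k=\Lambda+6+|j_1|$, $N_1=\nu+k$ and $\tilde f_n(t)=f_{n-k}(t_1+t)$. For large $N$ we have $2k\le\nu$ and $k\log N_1\le N_1$. If $N_1<n\le3N_1$, then $\nu\le n-k\le4\nu$, and \eqref{better} gives
\[
\|\tilde f_n(0)\|+\|\tilde f_n(T)\|\le a^\nu e^{N_1}N_1^{k-n}\le(e^2\sqrt a)^{N_1}N_1^{-n}=A(T)^{-N_1}N_1^{-n}.
\]
We apply Corollary \ref{crude}(b) to $\tilde f$, with $N_1$ in place of $N$, at $n=j_1+k$. Together with \eqref{sigma}, it yields
\[
\Big|u_j\Big(\frac{t_1+t_2}2\Big)\Big|\le\frac{A(T)}{N_1}\prod_{l=2}^d|j_l|! .
\]
Letting $N\to\infty$ along the sequence shows that $u$ vanishes at the time $(t_1+t_2)/2$. Thus $u\equiv0$.
\end{proof}

For Gaussian decay we can say exactly which sets $\Gamma_N(M,\kappa)$ suffice.

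\begin{teo}\label{tgauss}
Let $\lambda>0$, $M>1$ and $\kappa>0$. The implication \eqref{new} holds for all bounded potentials and all solutions to \eqref{eq} if and only if $M\ge3$ and, when $d\ge2$, $\kappa>1$.

Moreover, there is an absolute constant $\alpha_0>0$ such that $u\equiv0$ whenever, for some $\kappa>1$ and $C_0>0$,
\begin{equation}\label{three}
|u_j(0)|+|u_j(1)|\le C_0I_{j_1}(\alpha_0)\quad\text{on }\Gamma_N(3,\kappa),\ \text{for infinitely many }N .
\end{equation}
\end{teo}

\begin{proof}
The necessity of the conditions follows from Proposition \ref{exlength}(a) with $\epsilon_n=e^{-n^3}$ and from Proposition \ref{excone}. For $d=1$ the value of $\kappa$ plays no role, and for $M\ge3$ the hypothesis in \eqref{new} implies \eqref{three}. It therefore remains to prove the last assertion. Let $A$ be the largest of $A(1)$, $A(1/2)$ and $A(1/4)$, and put $\alpha_0=1/(eA)$.

\smallskip
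\noindent\emph{Claim.} There is $n_0=n_0(d,\kappa,\|V\|_\infty)$ with the following property. If $T\in\{1,\frac12,\frac14\}$ and a solution on $[0,T]$ satisfies \eqref{three} with $u(T)$ in place of $u(1)$, then $u_j(T/2)=0$ for $j_1\ge n_0$.
\smallskip

Assume the claim. Applied on $[0,1]$ and then on $[\frac12,1]$, it shows that $u(\frac12)$ and $u(\frac34)$ vanish for $j_1\ge n_0$. Every translate of $u$ then satisfies its hypothesis on $[\frac12,\frac34]$. Hence $u(\frac58)=0$, and $u\equiv0$.

To prove the claim, we need to apply Corollary \ref{crude}(b) with $\Lambda$ independent of $N$. For this we first cut $u$ off in the variables $j'$. Normalize $|u_j(t)|\le1$, fix $\kappa'\in(1,\kappa)$, let $N$ be a large member of the sequence, and put $D=\lfloor(\kappa-\kappa')N/2\rfloor$.

For $y\in\Z^{d-1}$ with $|y|_1\le2D$, the translate $u_{(j_1,j'+y)}$ satisfies the decay condition on $\Gamma_N(3,\kappa')$. We apply Lemma \ref{cone}(b), \eqref{tent} and Corollary \ref{crude}(a) to each of these translates, and use $\sigma_b(j')\le N^{|j'|_1}$. Choosing the best $y$ for each site, we obtain
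\[
|u_j(T/2)|\le CA^NN^{-\tau(j_1)}N^{(|j'|_1-2D)_+},\qquad j\in\Z^d .
\]
Let $v$ be the solution to \eqref{eq} with $v_j(T/2)=u_j(T/2)$ for $|j'|_1\le2D$ and $v_j(T/2)=0$ otherwise. We use \eqref{gron} on $\Z^d$ with the weights $1$, $N^{\tau(j_1)}$ and $N^{\tau(j_1)+2D-|j'|_1}$. With $A_2=e^{2d}A$, we find on $[0,T]$ that
\[
|v_j|\le C,\qquad|v_j|\le CA_2^NN^{-\tau(j_1)},\qquad|u_j-v_j|\le CA_2^NN^{-\tau(j_1)}N^{|j'|_1-2D}.
\]

Now fix an integer $b$, independent of $N$, with $(b/2)^{(\kappa-\kappa')/2}\ge2AA_2$, and let $f_n=v_{(n,\cdot)}/\sigma_b$. By Lemma \ref{cone}(a), $\|f_n\|\le C$ and there is an admissible $\Lambda$ depending only on $d$, $\kappa$ and $\|V\|_\infty$.

Let $t\in\{0,T\}$ and $N<n\le3N$. For $|j'|_1\le D$ we write $v=u-(u-v)$ and use \eqref{three} and \eqref{tent}. For $|j'|_1>D$ we use the bound on $v$ and \eqref{sigma}. This gives
\[
\|f_n(t)\|\le C\Big((2A)^{-N}+A_2^NN^{-D}+A_2^N(b/2)^{-D}\Big)N^{-\tau(n)}\le C(2A)^{-N}N^{-\tau(n)} .
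\]
For large $N$, Corollary \ref{crude}(b) therefore applies to a fixed multiple of $f$. Hence
\[
|u_j(T/2)|\le C\sigma_b(j')/N\qquad\text{if }\Lambda+6\le j_1\le2N\text{ and }|j'|_1\le2D .
\]
Letting $N\to\infty$ proves the claim with $n_0=\Lambda+6$.
\end{proof}

\section{Sharpness of the results}

Theorem \ref{thardy} fails for $\alpha+\beta=2$, because of the known example $u(t)=e^{i(t-\alpha/2)\Delta_d}\delta_0$. For this solution $|u_j(0)|\le|J_{j_1}(\alpha)|\le I_{j_1}(\alpha)$ and $|u_j(1)|\le I_{j_1}(\beta)$. We now examine the other hypotheses.

For one-dimensional free solutions we omit the unimodular factor $e^{-2it}$. Then $\hat u(t)=\sum_nu_n(t)z^n$ satisfies $\hat u(t)=e^{it(z+1/z)}\hat u(0)$ on $|z|=1$. We use the classical Pad\'e approximants of the exponential (see \cite{bgm}). Let
\[
p_R(z)=\sum_{k=0}^R\pi_kz^k,\qquad\pi_k=\frac{2^{-k}}{k!}\prod_{l=0}^{k-1}\frac{R-l}{R-l/2}\le\frac{2^{-k}}{k!}e^{-k(k-1)/4R},
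\]
and put $\pi_k=0$ for $k>R$. Then
\begin{equation}\label{pade}
e^zp_R(-z)-p_R(z)=\frac{(-1)^Rz^{2R+1}}{(2R)!}\int_0^1e^{sz}s^R(1-s)^R\,ds .
\end{equation}

\begin{prop}
For $V=0$, the best constant in \eqref{obs} is at least $c_d(4R/e)^{2R}$. This remains true if the tails are taken over the whole complement of $[-R,R]^d$.
\end{prop}

\begin{proof}
On $|z|=1$ we have $1/3\le|p_R|\le2$, and the right-hand side of \eqref{pade} has modulus at most
\[
\frac{e\,(R!)^2}{(2R)!\,(2R+1)!}\le e\Big(\frac e{4R}\Big)^{2R}.
\]
For $d=1$ take $\hat u(0)=p_R(-iz)p_R(-i/z)$. Then $u(0)$ is supported in $[-R,R]$ and has norm at least $1/9$. Also $\hat u(1)$ differs from $p_R(iz)p_R(i/z)$ by $O((e/4R)^{2R})$, which bounds the tail of $u(1)$. For $d\ge2$ take the tensor product of $d$ copies.
\end{proof}

\begin{prop}\label{exlength}
Assume that either
\begin{enumerate}
\item[(a)] $1<M<3$ and $(\epsilon_n)$ is any positive sequence, or
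\item[(b)] $M>1$ and $\epsilon_n=I_n(\alpha)$ with $\alpha>e^{-1/(4M)}$.
\end{enumerate}
Then there is a nonzero solution $u\in C([0,1],\ell^2(\Z^d))$ to \eqref{eq} with $V=0$ such that, for infinitely many $N$, we have $|u_j(0)|+|u_j(1)|\le\epsilon_{j_1}$ whenever $N\le j_1\le MN$.
\end{prop}

\begin{proof}
Multiplying by a free solution of norm one in the variables $j'$, we may assume $d=1$. Free solutions form a Hilbert space under the conserved $\ell^2$ norm, and on this space
\[
\|u\|_N=\max_{N\le n\le MN}\big(|u_n(0)|+|u_n(1)|\big)/\epsilon_n
\]
is a continuous seminorm. We will find a family with dense span such that each of its members is the limit, as $N\to\infty$, of solutions $u^N$ with $\|u^N\|_N\to0$. The open sets $\bigcup_{N\ge N_0}\{\|u\|_N<1\}$ are then dense, and Baire's theorem gives the result.

(a) We use the time $s=t-1/2$, so that free solutions are
\begin{equation}\label{four}
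u_n(s)=\frac1{2\pi}\int_{-\pi}^\pi e^{2is\cos\xi}e^{in\xi}F(\xi)\,d\xi,\qquad F\in L^2(-\pi,\pi).
\end{equation}
Let $m\ge1$ and $|k|\ge2m+1$, and let $u_n(s)=i^{n-k}J_{n-k}(2s)$ be the solution equal to $\delta_k$ at $s=0$. We claim that there is a free solution $v$ with
\begin{equation}\label{gap}
v_n(\pm\tfrac12)=0\ \text{ for }|n|<m,\qquad\|v-u\|_{\ell^2}\le C|k|^{-1/2}.
\end{equation}
Put $h(s)=(1-\frac1{4s^2})^m-1$, $\phi_0=hu_0$ and $\phi_1=h(u_1-u_{-1})$. The Bessel functions that occur here have order $l\ge|k|-1\ge2m$, so $\phi_0$ and $\phi_1$ are entire of exponential type at most $2$. For real $|s|\le l/4$,
\[
|h(s)J_l(2s)|\le\frac{(s^2+1/4)^m|s|^{l-2m}}{l!}\le e^2\Big(\frac e4\Big)^l .
\]
For real $|s|\ge l/4$ we have $|h|\le m/(4s^2)$. The Cauchy--Schwarz inequality and the formula $\int_0^\infty J_l^2(x)x^{-1}dx=1/(2l)$, see \cite[\S13.42]{wa}, now give $\|\phi_0\|_{L^1(\mathbb R)}+\|\phi_1\|_{L^1(\mathbb R)}\le C|k|^{-1/2}$.

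By the Paley--Wiener theorem, $\phi_r(s)=\int_{-2}^2e^{isx}\Phi_r(x)\,dx$ with $\|\Phi_r\|_\infty\le C|k|^{-1/2}$, for $r=0,1$. Let $w$ be given by \eqref{four} with
\[
F(\xi)=2\pi|\sin\xi|\,\Phi_0(2\cos\xi)-i\pi\sgn(\xi)\,\Phi_1(2\cos\xi).
\]
Then $w_0=\phi_0$, $w_1-w_{-1}=\phi_1$ and $\|w\|_{\ell^2}\le C|k|^{-1/2}$. For $v=u+w$, both $v_0$ and $v_1-v_{-1}$ vanish to order at least $m$ at $s=\pm1/2$. By the equation $v_{n+1}+v_{n-1}=-iv_n'$, each $v_n$ vanishes there to order at least $m-|n|$. This proves \eqref{gap}.

The interval $[N,MN]$ has half-length $(M-1)N/2$, and its centre is at distance $(M+1)N/2+O(1)$ from any fixed site. Since $M<3$, we have $(M+1)/2>M-1$. So, for large $N$, a translation of \eqref{gap} approximates the solution issuing from any fixed site at $s=0$ by solutions with $\|u^N\|_N=0$.

(b) Fix $l\in\Z$, and take $R=\lceil MN\rceil$ and $\hat u^N(0)=z^lp_R(-iz)e^{-i/z}$. These functions converge uniformly to $z^le^{-iz/2-i/z}$, and the limits have dense span as $l$ varies. Let $N$ be large and $N\le n\le MN$. Since $\pi_k$ is nonincreasing, $|u_n^N(0)|\le e\pi_{n-l}$. By \eqref{pade}, $|u^N_n(1)|=\pi_{n-l}$. Finally,
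\[
\pi_{n-l}\le Cn^{|l|}\frac{2^{-n}}{n!}e^{-n/(4M)},
\]
so $\|u^N\|_N\to0$ by \eqref{bessel}.
\end{proof}

The last example elaborates on the well-known alternating eigenfunction supported on a diagonal of $\Z^2$; see \cite{fbv,wz} for related constructions.

\begin{prop}\label{excone}
Let $d\ge2$. There are a bounded real time-independent potential and a nonzero stationary solution to \eqref{eq} that vanishes on the cone $\{|j'|_1\le j_1\}$. If $d\ge3$, the solution belongs to $\ell^2(\Z^d)$.
\end{prop}

\begin{proof}
Let $z=-1/(d-1)$, and let $g(l)=z^{|l|}$ for $l\ne0$ and $g(0)=2$. Write $n(j)=j_1-|j'|_1$ and $\Phi(j')=\prod_{k=2}^dg(j_k)$. Define
\[
u_j=2^{n(j)}\Phi(j')\ \text{ if }n(j)<0,\qquad u_j=0\ \text{ if }n(j)\ge0 .
\]
This function is bounded, and it is square summable if $d\ge3$.

If $n(j)\ge1$, then $\Delta_du_j=0$. If $n(j)=0$, the neighbours of $j$ in the support of $u$ are $j-e_1$ and those obtained by increasing some $|j_k|$, $k\ge2$. By the choice of $g(0)$, we get $\Delta_du_j=\frac12\Phi(j')(1+(d-1)z)=0$. At all these sites we put $V_j=0$. If $n(j)<0$, then $u_j\ne0$ and $|u_{j\pm e_k}|\le4d|u_j|$, so $V_j=-\Delta_du_j/u_j$ is bounded.
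\end{proof}

\begin{rem}
For $d=2$ and $\kappa<1$, \eqref{new} also fails for square summable solutions. With $g$ and $n=n(j)$ as above, take $u_j=c_ng(j_2)(1+|j_2|/L_n)^{-1}$, where $(c_n,L_n)=(e^{-\mu n^2},e^{2\mu n})$ for $n\ge0$ and $(c_n,L_n)=(2^n,1)$ for $n<0$. Since $c_{n-1}/L_{n-1}\le Cc_n$, the neighbours at level $n-1$ add up to $O(|u_j|)$. Each neighbour at level $n+1$ is $O(|u_j|)$ as well. So $V=-\Delta_2u/u$ is bounded. Moreover $u\in\ell^2$, and $|u_j|\le2e^{-\mu(1-\kappa)^2j_1^2}$ for $|j_2|\le\kappa j_1$, where $\mu>0$ is arbitrary.
\end{rem}

By Theorem \ref{tgauss} and Proposition \ref{exlength}(a), the least possible $M$ in Theorem \ref{thardy} is $3$ when $\alpha,\beta\le\alpha_0$. By Proposition \ref{exlength}(b), it must tend to infinity as $\alpha=\beta\to1$. We have not determined its value in between, nor the best power of $R$ in \eqref{obs}.

\end{document}
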